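\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\begin{document}

\title{Sharp well-posedness of hypoelliptic diffusions with singular drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study horizontal Brownian motion with a horizontal drift on a Carnot group of step $r\ge2$ and homogeneous dimension $Q$. Nam proved local strong well-posedness for drifts with $r-1$ derivatives in $L^q_tL^p_x$ when $2/q+Q/p<1$. We prove global strong well-posedness when $q\ge2$ and $2/q+Q/p\le r$, apart from one corner, and we show that both conditions are necessary. We also show that $r-1$ derivatives are needed. For drifts with H\"older--Zygmund modulus $\rho^{r-1}|\log\rho|^\beta$, strong well-posedness holds throughout the class if and only if $\beta\le(r-1)/2$. Beyond this threshold, every such group carries a time-independent drift that admits no strong solution from any starting point.
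\end{abstract}

\maketitle

\section{Introduction}

Noise can restore uniqueness for a differential equation whose vector field is far from Lipschitz. The equation
\[
dX_t=b(t,X_t)\,dt+dB_t
\]
in $\R^d$ has a unique strong solution when $b$ is bounded \cite{Zv,Ve}, and also when $b\in L^q_tL^p_x$ with $2/q+d/p<1$ \cite{KR}. R\"ockner and Zhao \cite{RZ} treated the critical line $2/q+d/p=1$. The limits of this theory were found only recently. Hess-Childs and Rowan \cite{HR} constructed time-dependent drifts of arbitrarily small negative regularity with no strong solution, and Luo and Zhao \cite{LZ} gave a counterexample at the endpoint $L^\infty_tL^d_x$.

When the noise is degenerate, the known uniqueness theorems ask for some smoothness of the drift. For kinetic equations we refer to \cite{CdR} and to the recent work of Chen and Hao \cite{CH}, who lower the required H\"older exponent and conjecture that their exponent is optimal.

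The model case of H\"ormander's bracket condition is a Carnot group, with noise and drift in the first layer. On generalized Heisenberg groups, Huang and Wang \cite{HW} proved strong well-posedness up to explosion when $2/q+Q/p<1$ and the drift has some fractional smoothness in the central variables. Here $Q$ is the homogeneous dimension. On a general Carnot group of step $r$, Nam \cite[Theorem 2.1]{Nam} proved local strong well-posedness when the drift has $r-1$ horizontal derivatives in $L^q_tL^p_x$ and
\begin{equation}\label{nam}
\frac2q+\frac Qp<1 .
\end{equation}
To our knowledge this is the best result available on general Carnot groups.

Two questions arise. The first is whether the derivatives are needed at all, since Girsanov's theorem gives weak well-posedness for every bounded drift. The second is what the correct range of exponents is if they are needed. We answer both. The number $r-1$ cannot be lowered on any Carnot group of step $r\geq2$, and we locate the threshold up to the exact power of the logarithm. On the other hand, the right side of \eqref{nam} can be raised from $1$ to $r$, and no further.

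Section \ref{s2} states the results and outlines the proofs. Section \ref{s3} contains the analysis on the group, Section \ref{s4} the Krylov-type estimates, and Section \ref{s5} an It\^o formula for the difference of two solutions. Well-posedness is proved in Section \ref{s6} and the counterexamples are built in Section \ref{s7}. Two results from probability theory are recalled in the appendix.

We write $\|\cdot\|_p$ for the $L^p$ norm in space and $p'$ for the conjugate exponent. The constant $C$ may change from line to line.

\section{Main results}\label{s2}

Let $\G$ be a Carnot group with Lie algebra $\mathfrak g=V_1\oplus\dots\oplus V_r$, where $r\ge2$, and let $Q=\sum_j j\dim V_j$. Fix a basis $Z_1,\dots,Z_m$ of $V_1$, regarded as left-invariant vector fields, and use it to identify $V_1$ with $\R^m$. We write $\nabla^jf$ for the collection of all $Z_If=Z_{i_1}\cdots Z_{i_j}f$. The space $S^{k,p}$ consists of the functions with $\nabla^jf\in L^p$ for $j\le k$. For a Borel map $b:[0,T]\times\G\to\R^m$, consider
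\begin{equation}\label{sde}
dX_t=\sum_{i=1}^m b^i(t,X_t)Z_i(X_t)\,dt+\sum_{i=1}^m Z_i(X_t)\circ dB^i_t,\qquad X_0=x_0 .
\end{equation}
The only integrability required of a solution is $\int_0^T|b(t,X_t)|\,dt<\infty$ almost surely. We call \eqref{sde} \emph{strongly well-posed} if, for every $x_0$, it has a strong solution on $[0,T]$ and pathwise uniqueness holds.

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{pq}
2\le q<\infty,\qquad 1<p<\infty,\qquad \frac2q+\frac Qp\le r,\qquad (q,p)\ne\Big(2,\frac Q{r-1}\Big).
\end{equation}
If $b\in L^q([0,T],S^{r-1,p})$, then \eqref{sde} is strongly well-posed.
\end{theorem}

For example, on the first Heisenberg group a time-independent drift in $S^{1,p}$ is now allowed for all $p>2$, whereas \eqref{nam} requires $p>4$. Such drifts can be unbounded. The range \eqref{pq} is optimal.

\begin{theorem}\label{range}
Let $1\le q<\infty$, $1<p<\infty$ and $x_0\in\G$.
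\begin{enumerate}
\item[(i)] If $2/q+Q/p>r$, then for some $b\in L^q([0,T],S^{r-1,p})$ equation \eqref{sde} has two solutions with different laws.
\item[(ii)] If $q<2$, then for some bounded continuous $b\in L^q([0,T],S^{r-1,p})$ equation \eqref{sde} has no strong solution, even up to a positive stopping time.
\end{enumerate}
\end{theorem}

We turn to the number of derivatives. For $\beta\ge0$, we write $b\in\Gamma^{r-1,\beta}$ if $b=\sum_{k\ge1}b_k$, where each $b_k$ is Borel, smooth in $x$, and satisfies
\begin{equation}\label{class}
\sup_{t,x}|\nabla^jb_k|\le C_j\,k^\beta\,2^{k(j-r+1)}\qquad\text{for all } j\ge0 .
\end{equation}
For $\beta=0$ this is the dyadic description of Folland's Lipschitz space $\Gamma^{r-1}$, uniformly in time (see \cite[Chapter 5]{FS}). For every $\beta$, the class is contained in $\Gamma^\alpha$ for all $\alpha<r-1$.

\begin{theorem}\label{log}
\begin{enumerate}
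\item[(i)] If $\beta\le(r-1)/2$ and $b\in\Gamma^{r-1,\beta}$, then \eqref{sde} is strongly well-posed.
\item[(ii)] If $\beta>(r-1)/2$, there is a time-independent $b\in\Gamma^{r-1,\beta}$ for which the following holds at every $x_0\in\G$. The solution of \eqref{sde} is unique in law, but there are two solutions, driven by the same Brownian motion, which almost surely agree on no interval $[0,t]$ with $t>0$. There is no strong solution, even up to a positive stopping time.
\end{enumerate}
\end{theorem}

In particular, \eqref{sde} is strongly well-posed for all drifts in $\Gamma^\alpha$ if and only if $\alpha\ge r-1$. After multiplication by a cutoff, the drift in (ii) also rules out every Sobolev order below $r-1$ in Theorem \ref{main}, whatever $p$ and $q$ are.

\begin{remark}
Theorems \ref{main} and \ref{range} decide all pairs of finite exponents except $(2,Q/(r-1))$, which we leave open. We do not treat the endpoint $(\infty,Q/r)$ or non-horizontal drifts. The hypothesis of \cite{HW} involves no horizontal derivative, so that result is not contained in ours.
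\end{remark}

We now outline the proofs. Condition \eqref{nam} is what makes Zvonkin's transformation a local diffeomorphism in \cite{Nam}, and in the range \eqref{pq} that transformation need not be Lipschitz. Instead we join two solutions by a path of It\^o processes and differentiate along it. Only the derivative of $b$ along $V_r$ is then a distribution, and we remove it using the heat equation. The resulting change of variables is triangular, so it is invertible without any smallness. Interpolating between solutions and using only the heat equation both go back to Fedrizzi and Flandoli \cite{FF}. Second derivatives are estimated in $L^2$ along trajectories, as in \cite{KR,CH}.

For the counterexamples we use a Weierstrass-type drift. At each scale, the difference of two solutions is close to the solution of one fixed linear SDE. That SDE has a positive Lyapunov exponent by Furstenberg's theorem. Crossing the $k$-th scale takes a time of order $k^{-(2\beta+1)/r}$, and these times are summable exactly when $\beta>(r-1)/2$. A cascade of separations driven by the central limit theorem is also the mechanism of \cite{HR}, where the drift is random and depends on time.

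\section{Analysis on the Carnot group}\label{s3}

\subsection{Preliminaries}
Give $\mathfrak g$ an inner product for which the $Z_i$ are orthonormal and the layers are orthogonal. Write $\xi_j$ for the component of $\xi\in\mathfrak g$ in $V_j$, and put
\[
A_i\xi=[\xi,Z_i],\qquad L=\sum_iZ_i^2 .
\]
The dilations of $\G$ and of $\mathfrak g$ are denoted by $\delta_\lambda$. Let $D_jf$ be the linear map $V_j\ni\xi\mapsto\xi f$. Its entries are linear combinations of the $Z_If$ with $|I|=j$.

Let $a$ be a progressively measurable process with $\int|a|\,dt<\infty$, and let $W=B+\int_0^\cdot a\,dt$. We call the solution of $dX=\sum_iZ_i(X)\circ dW^i$ the \emph{process with drift $a$}, and we call it \emph{free} if $a=0$. The $j$-th layer of $\log(X_0^{-1}X_t)$ is a linear combination of iterated integrals of $W$ of order $j$. It\^o's formula reads
\[
df(t,X_t)=(\partial_t+\tfrac12L)f\,dt+\nabla f\cdot dW .
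\]
In Sections \ref{s4}--\ref{s6} the initial point may be any $\F_0$-measurable random variable.

If $X$ solves \eqref{sde}, then $\delta_{1/\lambda}X_{\lambda^2t}$ solves it with the drift $b^\lambda(t,x)=\lambda b(\lambda^2t,\delta_\lambda x)$, and
\begin{equation}\label{scale}
\|\nabla^jb^\lambda\|_{L^q(\lambda^{-2}J,L^p)}=\lambda^{1+j-2/q-Q/p}\,\|\nabla^jb\|_{L^q(J,L^p)} .
\end{equation}

Let $P_t=e^{tL/2}$ and let $\mathsf p_t$ be its kernel. The Gaussian bounds on $\mathsf p_t$ and its derivatives \cite{JS} give
\begin{equation}\label{heat}
\|\nabla^jP_tZ_If\|_{c_2}\le C\,t^{-\frac{j+|I|}2-\frac Q2(\frac1{c_1}-\frac1{c_2})}\|f\|_{c_1},\qquad 1\le c_1\le c_2\le\infty .
\end{equation}
The same bound, with $j=1$ and $|I|=0$, holds for convolution with $|\nabla\mathsf p_t|$.

\subsection{The backward heat equation}
Assume \eqref{pq}. Since $Q\ge r(r+1)/2+1\ge2r$, we have $p>2$. Define $p_j\geq p$ by
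\[
\frac Q{p_j}=\min\Big\{\frac Qp,\ 1+j-\frac2q\Big\},\qquad 0\le j\le r-1 .
\]
Then $p_{r-1}=p$, and $p_j=\infty$ only if $j=0$ and $q=2$. The Sobolev embedding \cite{Fo} gives
\[
[f]_J:=\sum_{j=0}^{r-1}\|\nabla^jf\|_{L^q(J,L^{p_j})}\le C\|f\|_{L^q(J,S^{r-1,p})} .
\]
By \eqref{scale}, the rescaling $f\mapsto f^\lambda$ does not increase this norm when $\lambda\le1$.

For an interval $J=[t_0,t_1]$ of length at most $1$, put
\begin{equation}\label{v}
v(t)=\int_t^{t_1}P_{s-t}D_rf(s)\,ds .
\end{equation}
Thus $(\partial_t+\frac12L)v=-D_rf$ and $v(t_1)=0$.

\begin{lemma}\label{pde}
We have $\sup_{t\in J}\|v(t)\|_p+\|\nabla v\|_{L^q(J,L^p)}\le C[f]_J$. If $r=2$, then also $\|v\|_{L^4(J,L^c)}\le C[f]_J$ for some $c>4$.
\end{lemma}

\begin{proof}
By density we may take $f\in C_c^\infty$. Each entry of $D_rf$ has the form $\sum_iZ_iF_i$ with $|F|\le C|\nabla^{r-1}f|$. The bound $\|\nabla v\|_{L^qL^p}\le C\|\nabla^{r-1}f\|_{L^qL^p}$ is maximal regularity \cite[Theorem 3.8]{Nam}. It also follows from \cite{La} and the $L^p$ boundedness of the Riesz transforms \cite{Fo}.

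Testing the equation for an entry of $v$ against $|v|^{p-2}v$ gives $-\frac d{dt}\|v\|_p^2\le(p-1)\|F\|_p^2$. Since $q\ge2$, this bounds $\sup_t\|v(t)\|_p$.

Let $r=2$. If $p>4$, take $c=p$. Otherwise \eqref{heat} gives
\[
\|v(t)\|_c\le C\int_t^{t_1}(s-t)^{-\gamma}\|F(s)\|_p\,ds,\qquad \gamma=\frac12+\frac Q2\Big(\frac1p-\frac1c\Big).
\]
At $c=4$ we have $\gamma\le1-1/q$, because $Q\ge4$. So $\gamma<\min\{1,5/4-1/q\}$ for $c$ slightly larger than $4$, and Young's inequality in time applies.
\end{proof}

\section{Krylov-type estimates}\label{s4}

This section uses only that $b\in L^qL^{p_0}$ with $2/q+Q/p_0\le1$. Conservation of mass lets us treat all solutions, even in the critical case.

\begin{proposition}\label{krylov}
For every $\kappa>0$ there are $\epsilon_0,C>0$ such that, if $T\le1$ and $\|b\|_{L^qL^{p_0}}\le\epsilon_0$, then every solution of \eqref{sde} satisfies
\begin{equation}\label{kry}
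\E\int_0^t|b(s,X_s)|\,ds\le C\sqrt t,\qquad \E\exp\Big(\kappa\int_{t/2}^t|b(s,X_s)|^2ds\Big)\le C,\qquad t\le T .
\end{equation}
Moreover, for each $s\in(0,T)$, equation \eqref{sde} with the drift $b\one_{\{t\ge s\}}$ has a weak solution.
\end{proposition}

\begin{proof}
By scaling, it suffices to prove \eqref{kry} at $t=1$.

Step 1. A first bound on the density. Let $\sigma$ be the first time at which $\int_0^\cdot|b(s,X_s)|ds$ reaches $n$. Let $\rho_t$ be the law of $X_t$ restricted to $\{t<\sigma\}$, and put
\[
G(t)=\int|b(t)|\,d\rho_t,\qquad M=\int_0^1G\,dt\le n .
\]
Fix $c\in(Q,p_0)$. Apply It\^o's formula to $P_{t-s}f(X_s)$ up to time $t\wedge\sigma$, for $0\le f\in C_c^\infty$, and use \eqref{heat}. By duality,
\[
\|\rho_t\|_{c'}\le N(t):=Ct^{-\frac Q{2c}}+C\int_0^t(t-s)^{-\frac12-\frac Q{2c}}G(s)\,ds .
\]
In particular $X_t$ has a density for almost every $t$. If $q=2$, then $p_0=\infty$ and $|b(t,X_t)|\le\|b(t)\|_\infty$ almost everywhere, so all the assertions follow at once. Assume $q>2$.

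Since $\|\rho_t\|_1\le1$, interpolation gives $\|\rho_t\|_{p_0'}\le N(t)^\vartheta$ with $\vartheta=c/p_0<1$. We have
\[
\vartheta\Big(\frac12+\frac Q{2c}\Big)<\frac12+\frac Q{2p_0}\le\frac1{q'} .
\]
Hence Young's inequality gives $\|\rho\|_{L^\alpha L^{p_0'}}\le C(1+M)^\vartheta$ for some finite $\alpha>q'$. By H\"older's inequality, $M\le C(1+M)^\vartheta$, and so $M\le C$ uniformly in $n$. Let $n\to\infty$. This proves the first bound in \eqref{kry}, and shows that the density $\rho$ of $X$ satisfies $\|\rho\|_{L^\alpha L^{p_0'}}\le C$.

Step 2. Square integrability of the drift. Choose $s\in(0,\frac12)$ with $\|\rho_s\|_{p_0'}\le C$, and put $\rho^0_t=P_{t-s}\rho_s$. Let
\[
\mathcal E=L^{\alpha_1}\big([s,1],L^{(p_0/2)'}\big),\qquad \frac1{\alpha_1}=\frac34\Big(1-\frac2q\Big).
\]
By \eqref{heat}, $\|\rho^0_t\|_{(p_0/2)'}\le C(t-s)^{-Q/(2p_0)}$, so $\|\rho^0\|_{\mathcal E}\le C$. Also $\iint|b|^2g\le C\|g\|_{\mathcal E}$, since $\alpha_1>(q/2)'$.

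It\^o's formula from time $s$ gives $\rho\le\rho^0+\mathcal K\rho$, where
\[
\mathcal Kg(t,y)=\int_s^t\!\!\int|\nabla\mathsf p_{t-t'}|(y^{-1}x)\,|b(t',x)|\,g(t',x)\,dx\,dt' .
\]
For $e\ge p_0'$,
\[
\|\mathcal Kg(t)\|_e\le C\int_s^t(t-t')^{-1/q'}\|b(t')\|_{p_0}\|g(t')\|_e\,dt' .
\]
By the Hardy--Littlewood--Sobolev inequality in time, $\mathcal K$ has norm at most $C\epsilon_0\le\frac12$ on both $L^\alpha L^{p_0'}$ and $\mathcal E$. The first of these facts shows that $\mathcal K^n\rho\to0$, so $\rho\le\sum_n\mathcal K^n\rho^0$. The second then gives $\rho\in\mathcal E$. Hence $\int_s^1|b(t,X_t)|^2dt<\infty$ almost surely.

Step 3. Exponential moments. Let $V=(2\kappa+1)|b|^2$ and $\mathcal K_0g(t)=\int_s^tP_{t-t'}(Vg)(t')\,dt'$. The operator $P_t$ maps $L^1$ to $L^{(p_0/2)'}$ with norm at most $Ct^{-(1-2/q)}$ for $t\le1$. As in Step 2, $\mathcal K_0$ therefore has norm at most $\frac12$ on $\mathcal E$ when $\epsilon_0$ is small. So a free process $\hat X$ with density $\rho_s$ at time $s$ satisfies
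\begin{equation}\label{fk}
\E\exp\int_s^1V(t,\hat X_t)\,dt=1+\sum_{n\ge0}\iint V\,\mathcal K_0^n\rho^0\le C .
\end{equation}

Stop $X$ at time $1$ or when $\int_s^\cdot|b|^2$ reaches $n$, and let $I$ be the value of this integral at the stopping time. Let $\widetilde\PP$ be the Girsanov measure that removes the drift between $s$ and that time. By Cauchy--Schwarz and \eqref{fk},
\[
\E e^{\kappa I}=\widetilde\E\,e^{\int b\cdot dW-I/2+\kappa I}\le\big(\widetilde\E\,e^{(2\kappa+1)I}\big)^{1/2}\le C .
\]
By Step 2 we may let $n\to\infty$, which proves \eqref{kry}.

Finally, a free process has a bounded density at every positive time. So \eqref{fk} gives Novikov's condition for $b\one_{\{t\ge s\}}$, and hence a weak solution.
\end{proof}

Let $X^0$ and $X^1$ be processes with drifts $a^0$ and $a^1$, with the same Brownian motion and the same initial point. For $\theta\in[0,1]$, let $X^\theta$ be the process from that point with drift $a^\theta=(1-\theta)a^0+\theta a^1$, and let $W^\theta=B+\int a^\theta dt$.

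\begin{corollary}\label{dens}
Let $c_0>1$, $T\le1$, and let $\|b\|_{L^qL^{p_0}}$ be small enough in terms of $c_0$. If $X^0$ and $X^1$ solve \eqref{sde} with drifts that are bounded pointwise by $|b|$, then
\begin{equation}\label{density}
\E|g(X^\theta_t)|\le Ct^{-\frac Q{2c}}\|g\|_c\qquad\text{for } c\ge c_0,\ 0<t\le T,\ 0\le\theta\le1 .
\end{equation}
\end{corollary}

\begin{proof}
Let $\widetilde\PP$ remove the drift of $X^\theta$ on $[t/2,t]$. Since $|a^\theta|^2\le|a^0|^2+|a^1|^2$, the bound \eqref{kry} with $\kappa$ large controls any prescribed moment of $d\PP/d\widetilde\PP$. By H\"older's inequality,
\[
\E|g(X^\theta_t)|\le C\big(\widetilde\E|g(X^\theta_t)|^{c_0}\big)^{1/c_0}\le C\big\|P_{t/2}|g|^{c_0}\big\|_\infty^{1/c_0}.
\]
Now use \eqref{heat}.
\end{proof}

From now on $c_0=p/2$ if $r\ge3$. If $r=2$, we take $c_0=\min\{p/2,c/4\}$ with $c$ from Lemma \ref{pde}.

\section{It\^o's formula for the difference of two solutions}\label{s5}

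Let $X^\theta$ be as above and let $h=W^1-W^0$. Realize $\G$ as a group of unipotent matrices, so that $dX^\theta=X^\theta\circ dW^\theta$. The tangent vector $\xi^\theta=(X^\theta)^{-1}\partial_\theta X^\theta\in\mathfrak g$ satisfies $d\xi^\theta=[\xi^\theta,\circ\,dW^\theta]+dh$ and vanishes at time $0$. Layer by layer, with no component in layer $0$, this reads
\begin{equation}\label{xi}
\xi_1^\theta=h,\qquad d\xi^\theta_j=\sum_iA_i\xi^\theta_{j-1}\,dW^{\theta,i}+\frac12\sum_iA_i^2\xi^\theta_{j-2}\,dt\quad(j\ge2).
\end{equation}
In particular $\xi^\theta$ is a polynomial in $\theta$ of bounded degree.

In this section and the next, $\|\cdot\|$ is the norm of $L^2([0,1],d\theta)$, and $\|\xi\|_\mu=(\mu^2+\|\xi\|^2)^{1/2}$. The left-invariant Riemannian distance between $X_t^0$ and $X_t^1$ is at most $\|\xi_t\|$.

\begin{proposition}\label{ito}
Let $J=[t_0,t_1]$ have length at most $1$, and let $\mu>0$. Suppose that $a^0,a^1\in L^2(J)$ almost surely, and that
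\[
\big|a^1_t-a^0_t-f(t,X^1_t)+f(t,X^0_t)\big|\le\mu\qquad\text{on }J .
\]
Suppose also that one of the following holds:
\begin{enumerate}
\item[(a)] $f$ is smooth in $x$ and every $\nabla^jf$ is bounded;
\item[(b)] $f\in L^q(J,S^{r-1,p})$, condition \eqref{pq} holds, $t_0>0$, and \eqref{density} holds on $J$.
\end{enumerate}
With $v$ given by \eqref{v}, put
\[
K_t=1+|a^0_t|^2+|a^1_t|^2+\int_0^1\Big(\sum_{j<r}|D_jf|^2+|\nabla v|^2+|v|^2+\one_{\{r=2\}}|v|^4\Big)(t,X^\theta_t)\,d\theta .
\]
Then there are a constant $C_0\geq1$, depending only on $\G$, and a progressive process $H$ with $|H|^2\le C_0K$, such that
\begin{equation}\label{growth}
\log\|\xi_{t_1}\|_\mu\le\log\|\xi_{t_0}\|_\mu+\|v(t_0,X^\cdot_{t_0})\|+C_0\int_JK_t\,dt+\int_JH_t\cdot dB_t .
\end{equation}
\end{proposition}

\begin{proof}
Step 1. Removing the top derivative. Assume (a). Then
\[
f(X^1)-f(X^0)=\int_0^1\sum_{j\le r}D_jf(X^\theta)\,\xi^\theta_j\,d\theta .
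\]
Moreover $dv(t,X^\theta)=-D_rf\,dt+\sum_iZ_iv\,dW^{\theta,i}$. The product rule and \eqref{xi} give
\begin{multline}\label{id}
\big(f(X^1)-f(X^0)\big)dt+d\int_0^1v\,\xi_r\,d\theta
=\int_0^1\Big\{\sum_i\big(Z_iv\,\xi_r+vA_i\xi_{r-1}\big)dW^{\theta,i}\\
+\Big(\sum_{j<r}D_jf\,\xi_j+\sum_iZ_iv\,A_i\xi_{r-1}+\frac12\sum_ivA_i^2\xi_{r-2}\Big)dt\Big\}\,d\theta ,
\end{multline}
where $\xi=\xi^\theta_t$ and the functions under the integrals are evaluated at $(t,X^\theta_t)$.

This identity is linear in $f$. In case (b), keep the processes fixed and approximate $f$ in $L^qS^{r-1,p}$ by test functions. We have $\sup_{\theta,t}|\xi^\theta_t|<\infty$ and $a^0,a^1\in L^2(J)$ almost surely. So Lemma \ref{pde} and \eqref{density} show that every term in the integrated form of \eqref{id} converges in probability. Thus \eqref{id} holds at each fixed time in case (b) as well.

Step 2. A triangular change of variables. Let $y$ be the continuous version of $h+\int_0^1v\,\xi_r\,d\theta$ provided by \eqref{id}, and put
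\[
\zeta^\theta=y+\xi_2^\theta+\dots+\xi_r^\theta .
\]
The differential $dy$ is the right side of \eqref{id} plus a drift of size at most $\mu$. Write $\bar v=\|v(t,X_t^\cdot)\|$. Since $r\ge2$, the vectors $\zeta$ and $\xi$ have the same top component. Therefore
\[
|h|\le(1+\bar v)\|\zeta\|,\qquad \|\zeta\|_\mu\le(1+\bar v)\|\xi\|_\mu,\qquad \zeta_{t_1}=\xi_{t_1}.
\]

Insert these bounds into \eqref{xi} and \eqref{id}. The diffusion coefficient of $\zeta$ is at most
\[
C\big(1+\bar v+\|\nabla v(t,X_t^\cdot)\|+\one_{\{r=2\}}\bar v^2\big)\|\zeta\|\le CK^{1/2}\|\zeta\| .
\]
The term $\bar v^2$ arises only from $vA_i\xi_{r-1}$ when $\xi_{r-1}=h$. In the same way, the drift of $\zeta$, including the part that comes from $dW^\theta$, is at most $CK\|\zeta\|_\mu$. It\^o's formula for $\log\|\zeta\|_\mu$ now gives \eqref{growth}.
\end{proof}

\section{Proof of well-posedness}\label{s6}

\subsection{Proof of Theorem \ref{main}}
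We may split $[0,T]$ into finitely many short intervals and concatenate solutions, since random initial points are allowed. So we assume that $T\le1$ and that $\|b\|_{L^qL^{p_0}}$ is as small as Section \ref{s4} requires.

Step 1. Stability. Fix $t\in(0,T]$. Consider all pairs $X^0,X^1$ of solutions, with common noise and initial point, whose drifts are bounded by $|b|$ and equal $b$ on $[2^{-n}t,t]$. We claim that, uniformly over these pairs,
\begin{equation}\label{stab}
\PP\big(\|\xi_t\|>e^{-n/5}\big)\to0\qquad\text{as } n\to\infty .
\end{equation}

Let $\epsilon=1/(10C_0)$ and $\lambda_k^2=2^{-k}t/\epsilon$. Rescaling by $\lambda_k$ maps $J_k=[2^{-k}t,2^{1-k}t]$ to $[\epsilon,2\epsilon]$, and turns $\xi$ into $\xi^{(k)}_s=\delta_{1/\lambda_k}\xi_{\lambda_k^2s}$. Since $\xi^{(k-1)}_\epsilon=\delta_{1/\sqrt2}\,\xi^{(k)}_{2\epsilon}$, we have
\[
\|\xi^{(k-1)}_\epsilon\|\le2^{-1/2}\|\xi^{(k)}_{2\epsilon}\| .
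\]
Put $\mu_k=2^{(k-n)/2}$ and $\ell_k=\log\|\xi^{(k)}_\epsilon\|_{\mu_k}$. Proposition \ref{ito}(b), applied on $[\epsilon,2\epsilon]$ with $f=b^{\lambda_k}$, gives
\[
\ell_{k-1}\le\ell_k-\tfrac12\log2+\tfrac1{10}+R_k+M_k,\qquad 1\le k\le n .
\]
Here $M_k$ is the stochastic integral in \eqref{growth}, and $R_k\ge0$ collects the term $\|v\|$ and the integral of $C_0(K-1)$.

Let $\gamma_k=[b]_{J_k}$. This tends to zero because $q<\infty$. By \eqref{scale}, Lemma \ref{pde} and \eqref{density},
\[
\E R_k\le C(\gamma_k+\gamma_k^4),\qquad \E M_k^2\le C .
\]
The $M_k$ are orthogonal, so $\frac1n\sum_{k\le n}(R_k+M_k)\to0$ in $L^1$.

By \eqref{kry}, the rescaled drifts have bounded norm in $L^1(\Omega\times[0,\epsilon])$. Induction on the layer in \eqref{xi} then shows that $\ell_n$ is bounded in probability, uniformly in $n$ and in the pair. Since $\frac12\log2-\frac1{10}>\frac15$ and $\xi_t=\delta_{\lambda_0}\xi^{(0)}_\epsilon$, summing over $k$ proves \eqref{stab}.

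Step 2. Uniqueness. For two solutions with drift $b$, \eqref{stab} applies for every $n$. Hence $\xi_t=0$ and $X^0_t=X^1_t$ almost surely, for each $t$.

Step 3. Existence. The equation with drift $b\one_{\{t\ge1/n\}}$ has a weak solution by Proposition \ref{krylov}, and it is pathwise unique by Step 2. By the Yamada--Watanabe theorem \cite{YW} it has a strong solution $X^{(n)}$. Let $a^{(n)}$ be the drift of $X^{(n)}$.

By \eqref{stab}, $X^{(n)}_t$ converges in probability for each $t$, to a limit $X_t$. This limit inherits \eqref{density}. Approximating $b(t)$ in $L^p$ by continuous functions, we get $b(t,X^{(n)}_t)\to b(t,X_t)$ in $L^1(\Omega)$ for almost every $t$. Dominated convergence on $[s,T]$ and the first bound of \eqref{kry} on $[0,s]$ show that $a^{(n)}$ converges in $L^1(\Omega\times[0,T])$ to a progressive process $a$, with $a_t=b(t,X_t)$ almost everywhere.

The iterated integrals of $B+\int a^{(n)}dt$ then converge in probability to those of $B+\int a\,dt$. So the process with drift $a$ is a continuous version of $X$, and it is a strong solution. \qed

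\subsection{Proof of Theorem \ref{log}(i)}
We may take $\beta=(r-1)/2$. Since $b$ is bounded, a weak solution exists, and it suffices to prove pathwise uniqueness. Let $X^0,X^1$ be two solutions with the same noise and initial point. For large $n$, put $f=\sum_{k\le n}b_k$. Let $J=[t_0,t_1]$ have length at most $1/n$, and let $v$ be given by \eqref{v}.

Step 1. Estimates for a free process. By \eqref{class} and \eqref{heat},
\[
\|P_sD_rb_k\|_\infty\le Ck^\beta\min\{2^k,2^{-k}s^{-1}\}\le Ck^\beta2^{-k/2}s^{-3/4}.
\]
Hence $\|v\|_\infty\le C$. Put $U=|\nabla^{r-1}f|^2+|\nabla v|^2$. We claim that a free process $\hat X$, started anywhere at any time $s\in J$, satisfies
\begin{equation}\label{U}
\E\int_s^{t_1}U(t,\hat X_t)\,dt\le Cn^{r-1}.
\end{equation}

Let $|I|=r-1$ and $k\le l$. Write $Z_Ib_l=Z_ig$, where $|g|\le Cl^\beta2^{-l}$. Then
\[
Z_Ib_k\cdot Z_Ib_l=Z_i(g\cdot Z_Ib_k)-g\cdot Z_iZ_Ib_k ,
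\]
so $|P_t(Z_Ib_k\cdot Z_Ib_l)|\le C(kl)^\beta2^{-l}(t^{-1/2}+2^k)$. Summing over $k$ and $l$ gives
\[
P_t|\nabla^{r-1}f|^2\le C(t^{-1/2}+n^{2\beta+1})=C(t^{-1/2}+n^r).
\]
This proves \eqref{U} for the first term of $U$.

For the second term, work entry by entry and write $D_rf=\sum_iZ_iF_i$, where $|F|\le C|\nabla^{r-1}f|\le Cn^{\beta+1}$. It\^o's formula for $v^2$ gives
\[
\E\int_s^{t_1}|\nabla v|^2\le2\,\E\int_s^{t_1}\Big(\sum_iZ_i(vF_i)-\nabla v\cdot F\Big).
\]
By \eqref{heat}, the terms $Z_i(vF_i)$ contribute at most $Cn^{\beta+1/2}=Cn^{r/2}\le Cn^{r-1}$. The last term is absorbed by Cauchy--Schwarz and the bound already proved. This gives \eqref{U}.

Step 2. Adding the drift. Let $\widetilde\PP$ remove the drift of $X^\theta$ on $[s,t_1]$. The martingale part of $\log(d\PP/d\widetilde\PP)$ has quadratic variation at most $\|b\|_\infty^2/n$. So, for a suitable constant $C$,
\[
\PP\big(d\PP/d\widetilde\PP>C\,\big|\,\F_s\big)\le5^{-n}.
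\]
Also $U\le C5^n$ everywhere, because $|\nabla v|\le C\|D_rf\|_\infty\le Cn^\beta2^n$. Splitting according to this event, we find that \eqref{U} holds for $X^\theta$, conditionally on $\F_s$, for every $s\in J$. Expanding the square then gives
\[
\E\Big(\int_JU(t,X^\theta_t)\,dt\Big)^2\le Cn^{2r-2}.
\]

Step 3. Conclusion. Cut $[0,t]$ into $\lceil nt\rceil$ intervals $J$ as above, and rescale by $\lambda=n^{-1/2}$. On each rescaled interval apply Proposition \ref{ito}(a) to $f^\lambda$ with $\mu=2^{-n/2}$. This is allowed for large $n$, since $\|b-f\|_\infty\le Cn^\beta2^{-n}$.

The rescaled $v$ is $\lambda^{r-1}v$, which is bounded. The functions $D_jf$ with $j<r-1$ are bounded uniformly in $n$. So the integral of $K$ over the rescaled interval is at most
\[
C+Cn^{1-r}\int_0^1\!\!\int_JU(t,X^\theta_t)\,dt\,d\theta .
\]
By Step 2, this has bounded conditional mean and bounded second moment. Summing \eqref{growth} over the intervals, we obtain
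\[
\log\|\xi_t\|\le-\tfrac n2\log2+C_1(nt+1)+S_n ,
\]
where $S_n$ is a sum of martingale differences and $\E S_n^2\le Cn$. Letting $n\to\infty$ shows that $\xi_t=0$ whenever $C_1t<\frac12\log2$. The constant $C_1$ does not depend on the initial time or point, so iteration completes the proof. \qed

\section{Proof of ill-posedness}\label{s7}

\subsection{Proof of Theorem \ref{range}(i)}
This example follows a standard pattern for supercritical drifts; compare \cite{GG}. By left-invariance we may take $x_0$ to be the identity. Let $\psi\in C_c^\infty(\G)$ equal $\pm1$ near $\exp(\pm Z_1)$, and put
\[
b(t,x)=\gamma t^{\gamma-1}\psi(\delta_{t^{-\gamma}}x)\,Z_1 .
\]
Then $\|b(t)\|_{S^{r-1,p}}\le Ct^{\gamma(2-r+Q/p)-1}$. Since $2/q+Q/p>r$, this is in $L^q(0,T)$ for some $\gamma<\frac12$ close to $\frac12$.

Let $X^\pm$ be the process with drift $\pm\gamma t^{\gamma-1}Z_1$. Consider an iterated integral of order $j$ of $B\pm t^\gamma Z_1$ in which $dB$ occurs at least once. By scaling, its supremum over $[0,t]$ has $L^2$ norm at most $Ct^{\gamma j+1/2-\gamma}$ for $t\le1$. By Borel--Cantelli along dyadic times, it is almost surely $o(t^{\gamma j})$. Hence
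\[
\delta_{t^{-\gamma}}X^\pm_t\to\exp(\pm Z_1)\qquad\text{almost surely as } t\to0 .
\]
So both $X^+$ and $X^-$ solve \eqref{sde} up to a positive stopping time. After that time $b$ is smooth and bounded, and both can be continued to $[0,T]$. The displayed limits show that their laws differ. \qed

\medskip
The rest of this section proves Theorem \ref{log}(ii) and Theorem \ref{range}(ii) by a single construction on the time interval $[0,\infty)$.

\subsection{A linear equation}
Choose a nonzero linear functional $\pi$ on $\mathfrak g$ that vanishes on $V_1,\dots,V_{r-1}$. The set
\[
\mathfrak n=\{\xi:\ \pi(A_{i_1}\cdots A_{i_k}\xi)=0\text{ for all }k\ge0\text{ and all }i_1,\dots,i_k\}
\]
is a graded ideal. The quotient $\mathfrak g/\mathfrak n$ has step $r$ and a one-dimensional top layer.

Rotate the $Z_i$ and $B$ so that $\mathfrak n\cap V_1$ is spanned by some of the $Z_i$. A drift on the quotient group then pulls back to $\G$ with the same bounds on its horizontal derivatives. A pair of solutions on the quotient lifts to a pair on $\G$, after adding independent Brownian coordinates. So, to construct the drift and a pair of solutions that separate, we may assume that $\mathfrak n=0$. Then $V_r=\R Y$ with $\pi(Y)=1$.

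Let $\mathfrak a$ be the ideal generated by $Z_1$. It is graded, and it contains $Y$ because $\mathfrak n=0$. We regard $A_1,\dots,A_m$ as operators on $\mathfrak a$, and define one more operator by
\[
A_0\xi=\pi(\xi)Z_1 .
\]

\begin{lemma}\label{expand}
There are $T_0,R\geq1$ and $\epsilon\in(0,1)$, depending only on $\mathfrak g$, with the following property. Let $B$ be a Brownian motion and $M$ a continuous martingale with $M_0=0$, such that
\begin{equation}\label{br}
\E|\langle M\rangle_t-t|+\sum_i\E|\langle M,B^i\rangle_t|\le\epsilon\qquad\text{for } t\le T_0 .
\end{equation}
Let $\eta$ be a continuous adapted process in $\mathfrak a$ that starts from a unit vector, and let $\sigma=T_0\wedge\inf\{t:|\log|\eta_t||\ge R\}$. Suppose that, for $t\le\sigma$,
\begin{equation}\label{lin}
\eta_t=\eta_0+\sum_{i=1}^m\int_0^t\Big(A_i\eta\,dB^i+\frac12A_i^2\eta\,ds\Big)+\int_0^tA_0\eta\,dM+E_t ,
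\end{equation}
where $\E\sup_{t\le\sigma}|E_t|\le\epsilon$. Then $\E\log|\eta_\sigma|\ge1$.
\end{lemma}

\begin{proof}
Let $\Phi$ solve $d\Phi=\sum_{i=0}^mA_i\Phi\circ dB^i$ with $\Phi_0=\mathrm{Id}$, where $B^0$ is a further independent Brownian motion. All the $A_i$ are nilpotent, so $\det\Phi_t=1$. By the support theorem \cite{SV}, the support of the law of $\Phi_1$ contains $e^{tA_i}$ for all $t\in\R$ and $0\le i\le m$. These matrices generate an unbounded group.

If this group preserves a finite union of subspaces, then by connectedness it preserves each maximal one. A nonzero subspace invariant under $A_1,\dots,A_m$ contains a vector with $\pi\ne0$, because $\mathfrak n=0$. If it is also invariant under $A_0$, it contains $Z_1$, and hence it is all of $\mathfrak a$. So Theorem \ref{furst} applies. It gives an integer $T_0$ such that $\E\log|\Phi_{T_0}w|\ge3$ for all unit vectors $w$.

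For a path $\eta$ on $[0,T_0]$, let $\Psi(\eta)=\log|\eta_{T_0}|$ if $\sup_t|\log|\eta_t||<R$, and let $\Psi(\eta)=-R$ otherwise. The functional $\Psi$ is bounded and lower semicontinuous, and $\log|\eta_\sigma|\ge\Psi(\eta)$. The random variable $\sup_{t\le T_0}\log\max\{\|\Phi_t\|,\|\Phi_t^{-1}\|\}$ is integrable. So we can fix $R$ such that $\E\Psi(\Phi w)\ge2$ for all unit vectors $w$.

Suppose that no $\epsilon$ works. Take counterexamples with $\epsilon\to0$ and $\eta_0\to w$. Continue each $\eta$ after $\sigma$ by solving \eqref{lin} with $E$ frozen at $E_\sigma$. Since $A_0^2=0$, Theorem \ref{kp} shows that these processes converge in law to $\Phi w$. Hence $\liminf\E\log|\eta_\sigma|\ge2$, a contradiction.
\end{proof}

\subsection{Construction of the drift}
Let $\{y_j\}$ be a maximal $1$-separated set for the Carnot--Carath\'eodory distance. Partition $\G$ into Borel cells $\mathcal C_j$ with $B(y_j,\frac12)\subset\mathcal C_j\subset B(y_j,1)$. Choose $\psi\in C_c^\infty$, supported in the ball of radius $\frac12$ about the identity, with $\int|Y\nabla\psi|^2=1$. Put
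\[
\phi(x)=\sum_j|\mathcal C_j|^{1/2}\psi(y_j^{-1}x),\qquad F=Y\nabla\phi .
\]
All left-invariant derivatives of $\phi$ are bounded. Both $F$ and $|F|^2-1$ have mean zero on every cell.

Let $\Lambda$ be a power of $2$, to be fixed shortly. Put $F_k=F\circ\delta_{\Lambda^k}$, and call the sets $\delta_{\Lambda^{-k}}\mathcal C_j$ the \emph{$k$-cells}. If $k<l$, then $F_k$ oscillates by at most $C\Lambda^{k-l}$ on an $l$-cell. Hence
\begin{equation}\label{cross}
\text{the mean of }F_k\cdot F_l\text{ on any $l$-cell is at most }C_*\Lambda^{k-l}\text{ in absolute value},
\end{equation}
where $C_*$ depends only on $\phi$. Fix $\Lambda$ so that $2C_*T_0/(\Lambda-1)\le\epsilon/2$.

\begin{lemma}\label{avg}
Let $X$ have a bounded drift and let $J$ be an interval of length at most $1$. If $|f|\le1$, $f$ has mean zero on every $k$-cell, and $g$ is a deterministic function with $|g|\le1$, then
\[
\E\Big|\int_Jg(t)f(X_t)\,dt\Big|\le C\Lambda^{-k/2}.
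\]
\end{lemma}

\begin{proof}
Let $\ell=\Lambda^{-k}$. On each $k$-cell we may subtract from the heat kernel its average. This gives
\[
|P_tf|\le C\ell^{-Q}\int_{w\in B(2\ell)}\int_\G|\mathsf p_t(yw)-\mathsf p_t(y)|\,dy\,dw\le C\ell\|\nabla\mathsf p_t\|_1\le C\ell t^{-1/2},
\]
where $B(2\ell)$ is centered at the identity. For a free process, the Markov property now bounds the second moment of the integral by $C\ell$. The general case follows from Girsanov's theorem and Cauchy--Schwarz.
\end{proof}

Fix $\beta>(r-1)/2$, and let $g_k$ be smooth functions of time such that, for all $s,t\geq0$,
\begin{equation}\label{g}
|g_k(t)|+2^{-k}|g_k'(t)|+2^k\Big|\int_s^t\big(g_k^2-(2\beta+1)k^{2\beta}\big)dt'\Big|\le Ck^C .
\end{equation}
Define
\begin{equation}\label{drift}
u(t,x)=\sum_{k\ge k_0}g_k(t)\Lambda^{-k(r+1)}\phi(\delta_{\Lambda^k}x),\qquad
b=b^1Z_1,\qquad b^1=-\frac{\partial_tu+\frac12Lu}{1+Z_1u}.
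\end{equation}
We take $k_0$ so large that $|\xi u|\le\frac14\epsilon e^{-R}|\xi|$ for all $\xi\in\mathfrak g$. This is possible because $\xi u$ involves at most $r$ horizontal derivatives. Then $b$ is bounded and continuous, and every solution of \eqref{sde} satisfies
\begin{equation}\label{zv}
b^1(t,X_t)\,dt=-du(t,X_t)+\nabla u(t,X_t)\cdot dB_t .
\end{equation}

\subsection{Separation of nearby solutions}
Let $X$ and $X'$ solve the equation with the same $B$, and put $\xi=\log(X^{-1}X')$. Suppose that $\xi$ starts in $\mathfrak a$. The projections of $X$ and $X'$ to $\G/\exp\mathfrak a$ are then the same free process, so $\xi$ stays in $\mathfrak a$. By the formula for the differential of $\exp$,
\begin{equation}\label{diff}
d\xi=\sum_i\Big(A_i\xi\,dB^i+\frac12A_i^2\xi\,dt\Big)+\big(b^1(X')-b^1(X)\big)Z_1\,dt+\mathcal D\,dt ,
\end{equation}
where $\mathcal D=\frac12\big(b^1(X)+b^1(X')\big)A_1\xi+O(|\xi|^2)$ for $|\xi|\le1$.

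Put $\kappa=(2\beta+1)/r$, so that $\kappa>1$. For real $\nu\geq1$, define
\[
\tau=\tau_\nu=\nu^{-\kappa},\qquad \Theta_\nu\xi=\Lambda^{r\nu}\sum_{j=1}^r\tau^{(r-j)/2}\xi_j .
\]
Uniformly in $\xi\ne0$,
\begin{equation}\label{mono}
\partial_\nu\log|\Theta_\nu\xi|=r\log\Lambda+O(1/\nu).
\end{equation}
So each small $\xi\ne0$ has a well-defined \emph{level} $\nu(\xi)$, the large solution of $|\Theta_\nu\xi|=1$. The level tends to infinity as $\xi\to0$.

\begin{lemma}\label{onestep}
Let $s$ be a finite stopping time at which $\nu=\nu(\xi_s)$ exceeds a sufficiently large constant. Then, conditionally on $\F_s$, the process $\eta_t=\Theta_\nu\xi_{s+\tau t}$ satisfies the hypotheses of Lemma \ref{expand}.
\end{lemma}

\begin{proof}
We condition on $\F_s$ throughout. All $o(1)$ terms refer to $\nu\to\infty$ and are uniform in the other data. Let $k_1=(\log\nu)^2$, so that $2^{-k_1}$ decays faster than any power of $\nu$. Put
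\[
H=\sum_{k_1\le k\le\nu}g_kF_k,\qquad \tilde B_t=\frac{B_{s+\tau t}-B_s}{\sqrt\tau},\qquad M_t=\tau^{\frac{r-1}2}\int_s^{s+\tau t}H(t',X_{t'})\cdot dB_{t'} .
\]

Step 1. The brackets. Lemma \ref{avg}, applied to each $F_k$, gives $\E|\langle M,\tilde B^i\rangle_t|=o(1)$. Next expand
\[
\langle M\rangle_t=\tau^{r-1}\int_s^{s+\tau t}\sum_{k,l}g_kg_l\,F_k\cdot F_l\,dt' .
\]
For $k\le l$, Lemma \ref{avg} lets us replace $F_k\cdot F_l$ by its means on $l$-cells, with a total error $o(1)$ in $L^1$. By \eqref{g}, the diagonal terms then give
\[
\tau^{r-1}\sum_k\int_s^{s+\tau t}g_k^2\,dt'=t\,\tau^r\sum_{k_1\le k\le\nu}(2\beta+1)k^{2\beta}+o(1)=t+o(1).
\]
By \eqref{cross} and $2|g_kg_l|\le g_k^2+g_l^2$, the off-diagonal terms contribute at most $2C_*(t+o(1))/(\Lambda-1)$. This is at most $\epsilon/2+o(1)$. So \eqref{br} holds for large $\nu$.

Step 2. The equation. We have
\[
\Theta_\nu A_i=\tau^{-1/2}A_i\Theta_\nu\quad(i\ge1),\qquad \Theta_\nu Z_1=\Lambda^{r\nu}\tau^{\frac{r-1}2}Z_1,\qquad \pi(\Theta_\nu\xi)=\Lambda^{r\nu}\pi(\xi).
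\]
Before the time $\sigma$ of Lemma \ref{expand},
\begin{equation}\label{size}
|\xi|\le e^R\Lambda^{-r\nu}\tau^{-\frac{r-1}2},\qquad |\pi(\xi)|\le C\Lambda^{-r\nu}.
\end{equation}
Insert \eqref{zv} for $X$ and for $X'$ into \eqref{diff}. This gives \eqref{lin}, driven by $\tilde B$ and $M$, with an error made of three parts.

The first part is $\int\Theta_\nu\mathcal D\,dt$. By \eqref{size}, it is at most $C\tau^{1/2}+C\Lambda^{-r\nu}\tau^{1-r}=o(1)$.

The second part is $\Theta_\nu Z_1$ times the values of $u(X')-u(X)$ at the two endpoints. By \eqref{size} and the choice of $k_0$, it is at most $\epsilon/2$.

The third part is $\Theta_\nu Z_1\int\mathcal R\cdot dB$, where
\[
\mathcal R=\nabla u(Xe^\xi)-\nabla u(X)-\pi(\xi)H(X).
\]
Write $e^\xi=e^{\xi'}e^{zY}$, where $z=\pi(\xi)$ and $\xi'$ is the sum of the lower layers. The $k$-th term of $\nabla u$ is $g_k\Lambda^{-kr}(\nabla\phi)\circ\delta_{\Lambda^k}$. The factor $e^{\xi'}$ changes this term by at most $C|g_k|\Lambda^{-k}|\xi|$, which sums to $C|\xi|$. If $k\le\nu$, the factor $e^{zY}$ changes it by $zg_kF_k+O(|g_k|\Lambda^{kr}z^2)$. If $k>\nu$, the whole term is $O(|g_k|\Lambda^{-kr})$. By \eqref{size},
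\[
\Lambda^{r\nu}|\mathcal R|\le C\Big(\tau^{-\frac{r-1}2}+\sum_k\Lambda^{-r|k-\nu|}|g_k|+\sum_{k<k_1}|g_k|\Big).
\]
By \eqref{g}, the $L^2$ norm of $g_k$ on $[s,s+\tau T_0]$ is at most $C\sqrt\tau\,k^\beta+Ck^C2^{-k/2}$. Doob's inequality therefore bounds the $L^2$ norm of the supremum of the third part by
\[
C\tau^{1/2}+C\tau^{r/2}\big(\nu^\beta+(\log\nu)^C\big)+o(1).
\]
This is $o(1)$, because $\tau^{r/2}=\nu^{-\beta-1/2}$. So the total error is at most $\epsilon$ for large $\nu$.
\end{proof}

\begin{proposition}\label{sep}
For the drift \eqref{drift} and every $x_0$, there are two solutions of \eqref{sde}, driven by the same Brownian motion, which almost surely agree on no interval $[0,t]$ with $t>0$.
\end{proposition}

\begin{proof}
Start $X$ at $x_0$ and $X'$ at $x_0e^{\varepsilon Y}$. Such a pair exists as a weak solution of the joint equation, whose coefficients are continuous and whose drifts are bounded. Fix a large $\bar\nu$, and take $\varepsilon>0$ so small that the initial level exceeds $\bar\nu$.

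Define $s_0=0$, $\nu_i=\nu(\xi_{s_i})$ and $s_{i+1}=s_i+\tau_{\nu_i}\sigma_i$, where $\sigma_i$ is the time $\sigma$ of Lemma \ref{expand} for the process of Lemma \ref{onestep} started at $s_i$. Stop at the first index $N$ with $\nu_N\le\bar\nu$. By \eqref{mono},
\[
\nu_{i+1}-\nu_i=-\frac{\log|\eta_{\sigma_i}|}{r\log\Lambda}+O(1/\nu_i).
\]
So Lemmas \ref{expand} and \ref{onestep} give $c>0$ such that, for $i<N$,
\[
|\nu_{i+1}-\nu_i|\le C,\qquad \E[\nu_{i+1}-\nu_i\,|\,\F_{s_i}]\le-c .
\]
In particular $N<\infty$ almost surely. The function $\nu^{1-\kappa}$ is convex and decreasing, so for $i<N$
\[
\E[\nu_{i+1}^{1-\kappa}-\nu_i^{1-\kappa}\,|\,\F_{s_i}]\ge c(\kappa-1)\nu_i^{-\kappa}.
\]
Summing over $i$ and using $\nu_N\ge\bar\nu-C$, we get
\[
\E s_N\le T_0\,\E\sum_{i<N}\nu_i^{-\kappa}\le C\bar\nu^{1-\kappa}.
\]
Since $|\xi_{s_N}|\ge\Lambda^{-r\bar\nu}$, it follows that
\begin{equation}\label{escape}
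\PP\Big(\sup_{s\le t}|\xi_s|<\Lambda^{-r\bar\nu}\Big)\le C\bar\nu^{1-\kappa}/t ,
\end{equation}
with $C$ independent of $\varepsilon$ and $\bar\nu$.

The laws of $(X,X',B)$ are tight as $\varepsilon\to0$. Since $b$ is continuous, any limit point is a pair of solutions from $x_0$ with the same Brownian motion. The event in \eqref{escape} is open, so the bound holds for the limit. Now let $\bar\nu\to\infty$.
\end{proof}

\subsection{Conclusion of the proofs}
We return to the original group, with the pulled-back drift. Proposition \ref{sep} remains true there. Since $b$ is bounded, Girsanov's theorem shows that the joint law of $(X,B)$ is unique.

We deduce that there is no local strong solution, in the spirit of \cite{Ch}. Suppose that one exists up to a stopping time $\sigma$ of the Brownian filtration, with $\PP(\sigma>0)>0$. By Blumenthal's law, $\PP(\sigma>t)>\frac34$ for some $t>0$. Continue the solution after $\sigma$ as a free process. On $[0,t]$ the result is a Borel function $\mathcal S(B)$ of $B|_{[0,t]}$.

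A Girsanov transformation on $[\sigma\wedge t,t]$ turns this process into a solution on $[0,t]$. On the event $\{\sigma>t\}$ it changes neither the measure nor the Brownian path. By joint uniqueness in law, every solution $(X,B)$ therefore satisfies $X=\mathcal S(B)$ on $[0,t]$ with probability greater than $\frac34$. Any two solutions with the same noise then agree on $[0,t]$ with probability greater than $\frac12$. This contradicts Proposition \ref{sep}.

It remains to choose the functions $g_k$.

\begin{proof}[Proof of Theorem \ref{log}(ii)]
Take $g_k=(2\beta+1)^{1/2}k^\beta$. Then \eqref{g} holds and $b$ does not depend on time. Let $u_n$ be the sum of the terms of $u$ with $k\le n$, and let $w_n=u_n-u_{n-1}$. Then $b^1$ is the sum over $n\geq k_0$ of
\[
-\frac{Lu_n}{2(1+Z_1u_n)}+\frac{Lu_{n-1}}{2(1+Z_1u_{n-1})}
=-\frac{Lw_n}{2(1+Z_1u_n)}+\frac{Lu_{n-1}\,Z_1w_n}{2(1+Z_1u_n)(1+Z_1u_{n-1})}.
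\]
The $j$-th derivatives of $Lu_n$ and of $(1+Z_1u_n)^{-1}$ are $O(\Lambda^{nj})$. Those of $Lw_n$ and $Z_1w_n$ are $O(n^\beta\Lambda^{n(j-r+1)})$. Since $\Lambda$ is a power of $2$, the Leibniz rule gives \eqref{class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}(ii)]
Fix any $\beta>(r-1)/2$, a function $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$, and a large integer $n$. Let $\chi_k$ be the $1$-periodic function equal to $k^{n/2}\chi(k^nt)$ on $[0,1]$, and put
\[
g_k(t)=(2\beta+1)^{1/2}k^\beta\chi_k(2^kt).
\]
Then \eqref{g} holds, and $\|g_k\|_{L^q(0,T)}\le Ck^{\beta+n(1/2-1/q)}$. As $q<2$, these norms are summable if $n$ is large. From \eqref{drift},
\[
\sum_{j\le r-1}\|\nabla^jb(t)\|_\infty\le C\Big(1+\sum_k|g_k(t)|\Big),
\]
and the right side lies in $L^q(0,T)$. Multiply $b$ by a smooth compactly supported function equal to $1$ near $x_0$. The new drift is bounded and continuous, and it lies in $L^q([0,T],S^{r-1,p})$. A local strong solution for the new drift would be one for $b$, so none exists.
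\end{proof}

\appendix
\section{Two results from probability theory}

The first result is Furstenberg's theorem \cite{Fu}, together with the uniform convergence proved in \cite[Part A, Chapter III]{BL}.

\begin{theorem}\label{furst}
Let $\Phi_n$ be the product of $n$ independent, identically distributed matrices in $SL(d,\R)$, where $d\ge2$ and $\E\log\|\Phi_1\|<\infty$. Suppose that the closed group generated by the support of the law of $\Phi_1$ is not compact, and that it preserves no finite union of proper nonzero subspaces. Then $n^{-1}\E\log|\Phi_nw|$ converges to a strictly positive constant, uniformly over unit vectors $w$.
\end{theorem}

The second combines the martingale central limit theorem \cite[Theorem 7.1.4]{EK} with \cite[Theorem 5.4]{KP}.

\begin{theorem}\label{kp}
Let $N^n$ be continuous vector-valued martingales on $[0,T]$ that start at $0$, with $\langle N^{n,i},N^{n,j}\rangle_t\to\delta_{ij}t$ in $L^1$ for each $t$. Let $U^n$ be continuous adapted processes that converge uniformly in probability to a constant $w$. For fixed matrices $A$ and $A_i$, the solutions of
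\[
\eta^n_t=U^n_t+\sum_i\int_0^tA_i\eta^n\,dN^{n,i}+\int_0^tA\eta^n\,ds
\]
converge in law, in the uniform topology, to the solution of the same equation with $U^n$ replaced by $w$ and $N^n$ by a standard Brownian motion.
\end{theorem}

\end{document}
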